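\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sth}{\mathbf{S}^3}
\newcommand{\Hth}{\mathbf{H}^3}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Double bubbles by translation and dilation]{Double Bubbles in $\Sth$ and $\Hth$\\ by Translation and Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Abstract}
We give a short proof that every area-minimizing double bubble in $\Sth$ or $\Hth$ is standard. It applies to all volumes, and so contains the two theorems of Corneli et al., which assume that
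\begin{itemize}
\item in $\Sth$, each of the three regions fills more than a tenth of the space;
\item in $\Hth$, the ratio of the smaller volume to the larger is at least $0.85$.
\end{itemize}
The translations and dilations of a plane give three deformations of the bubble, one more than the number of volume constraints. Stability then forces the generating curve to consist of three rays. No component bound, structure theorem or computer is needed.

\section{Introduction}

\subsection{The double bubble conjecture in $\Sth$ and $\Hth$}

The double bubble problem in $\R^3$ was solved by Hutchings, Morgan, Ritor\'e, and Ros \cite{HMRR}: the minimizer is the standard bubble, made of three spherical caps. Cotton and Freeman \cite{CF} carried the argument over to equal volumes in $\Hth$, and in $\Sth$ when the exterior is not too small. Corneli et al.\ \cite{C} reached the unequal volumes listed in the abstract. They use asymptotic estimates and a long computer calculation to show that the regions are connected, and then apply an instability theorem from \cite{CF}.

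The restrictions on the volumes have since been removed. Milman and Neeman \cite{MN} settled $\mathbf S^n$ by showing in turn that the walls of a minimizer are spherical, that its components form a Voronoi partition, and that its regions are connected. (Xu \cite{X} has another approach, through a concavity theorem for Gram matrices.) Wang \cite{W} recently settled $\mathbf H^n$ for $n\ge3$. He shows that the walls are umbilic, and then excludes the nonstandard configurations allowed by the structure theorem of Cotton and Freeman.

Our Main Theorems \ref{main_s} and \ref{main_h} state that minimizers in $\Sth$ and $\Hth$ are standard for all volumes. These statements are therefore known, and what is new is the proof. The arguments of \cite{MN} and \cite{W} first find the shape of each wall and must then determine how the walls fit together. Here one inequality does both, in both spaces, and the second stage disappears.

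\medskip
\paragraph{\bf The proof.}
A minimizer is a surface of revolution, generated by a network $\Gamma$. Let $r$ be the radius of the circle traced by a point. We draw $\Gamma$ in a plane in which spheres symmetric about the axis appear as straight lines, so that a standard bubble appears as three rays from a point. For $a\in\R^2$ and $b\in\R$, let $\psi$ be the normal component along $\Gamma$ of the planar vector field $a+by$. Section \ref{sec_var} shows that the deformation with normal speed $r\psi$ has second variation
\[
Q(r\psi)=-4\pi b^2\,\Phi-2\pi\int_\Gamma r\psi^2\,ds ,
\]
where the number $\Phi$, the total potential, depends only on the bubble. Section \ref{sec_pos} shows that $\Phi\ge0$. With three parameters and two volume constraints, some $(a,b)\ne0$ preserves both volumes, and stability forces $\psi=0$. Thus $\Gamma$ follows the flow lines of a translation or a dilation, and the bubble is standard (Section \ref{sec_main}).

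We quote only the basic facts in Propositions \ref{known} and \ref{stable}: existence, regularity, rotational symmetry, the second variation formula and, in $\Hth$, the monotonicity of least area.

\subsection{Acknowledgments}

The closest earlier work is Wang's \cite{W}. The potential of Lemma \ref{potential}, the idea of finding its sign in $\Hth$ at a point of least radius (Proposition \ref{pos_h}), and its appearance in the second variation of a conformal field (in substance, the case $a=0$ of Proposition \ref{key}) are due to him. The averaging in Proposition \ref{pos_s} is a rotationally symmetric form of an argument of Milman and Neeman \cite{MN}. The force and its balancing law come from Korevaar, Kusner, and Solomon \cite{KKS}. They are used for double bubbles in \cite{HMRR}, as is the device of combining test functions to meet the volume constraints. Our contribution is the use of the whole three-parameter family as rotationally symmetric deformations, and the resulting Proposition \ref{implies_standard}.

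\section{The generating network in $\Sth$ and $\Hth$}\label{sec_net}

\subsection{Minimizing double bubbles}

Let $M$ be $\Sth$ or $\Hth$, with curvature $K=1$ or $K=-1$. A double bubble $\Sigma$ divides $M$ into regions $R_1,R_2$ of volumes $v,w>0$ and an exterior $R_3$ of positive volume. No region is assumed connected. The wall between $R_i$ and $R_j$ is $\Sigma_{ij}$, and $\nu_{ij}$ is its unit normal pointing into $R_j$. Its mean curvature $H_{ij}$ is the sum of the principal curvatures, taken positive for a small sphere with outward normal. The letters $i,j,k$ always denote $1,2,3$ in some order.

\begin{defn}
A double bubble is \emph{standard} if it consists of three totally umbilic caps meeting at $120^\circ$ along a common boundary circle, and the two outer caps $\Sigma_{13},\Sigma_{23}$ lie on round spheres.
\end{defn}

\begin{prop}[Basic facts]\label{known}
An area-minimizing double bubble exists for all volumes. Moreover:
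\begin{itemize}
\item[(a)] Every minimizer is compact. It consists of smooth surfaces meeting in threes at $120^\circ$ along curves, which can meet only in fours at isolated tetrahedral points. There are pressures $p_1,p_2$ and $p_3=0$ with $H_{ij}=p_i-p_j$.
\item[(b)] Every minimizer is invariant under the rotations about some geodesic.
\item[(c)] In $\Hth$, the least area is a nondecreasing function of $v$ and of $w$.
\end{itemize}
\end{prop}

\begin{proof}
Existence and (a) go back to Almgren \cite{A} and Taylor \cite{T}; see \cite[Chapter 13]{M} and \cite[Proposition 2.3]{CF}. Part (b) is the symmetry theorem of White and Hutchings \cite[Theorem 2.6, Remark 3.8]{H}, \cite[Proposition 2.4]{CF}. Part (c) holds because least area is positive and concave \cite[Theorem 3.2, Corollary 3.3, Remark 3.8]{H}.
\end{proof}

From now on $\Sigma$ is a minimizer.

\subsection{Curvature formulas}

Realize $M$ as the quadric
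\[
Ky_0^2+y_1^2+z_1^2+z_2^2=K\qquad(y_0>0\text{ if }K=-1),
\]
with the metric $\ip{\cdot}{\cdot}$ given by the quadratic form on the left, and with axis of symmetry $z=0$. Write $y=(y_0,y_1)$ and $z=r(\cos\theta,\sin\theta)$. The orbit space is the hemisphere or hyperbolic half-plane
\[
B=\{x=(y,r):\ \ip xx=K,\ r\ge0\}\subset\R^3 .
\]
Let $\e=(0,0,1)$, so that $r=\ip x\e$. The projection $x\mapsto y$ identifies the interior of $B$ with a convex open set $U\subset\R^2$, namely $\{y_0^2+y_1^2<1\}$ or $\{y_0>(1+y_1^2)^{1/2}\}$. Since $x$ is a unit normal to $B$, the area element of $B$ satisfies
\begin{equation}\label{arch}
r\,dA=dy_0\,dy_1 .
\end{equation}
A line in $U$ generates a hyperplane section of $M$. This is a totally umbilic surface, and it is a round sphere if it is compact.

The tangent cone to $\Sigma$ at a point of the axis is rotationally invariant. By Proposition \ref{known}(a), it is therefore a plane perpendicular to the axis. So $\Sigma$ is smooth near the axis and has no tetrahedral points, and it is generated by a finite network $\Gamma\subset B$. Each edge of $\Gamma$ is a closed curve, or an arc whose ends lie at vertices or on the axis. The components of $B\setminus\Gamma$ are called \emph{faces}. At a vertex, three edges meet at $120^\circ$ and the three sectors belong to different regions. If $\eta_{ij}$ is the unit tangent pointing out of the $ij$ edge there, then
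\begin{equation}\label{vertex}
\nu_{12}+\nu_{23}+\nu_{31}=0,\qquad \eta_{ij}=(\nu_{ik}+\nu_{jk})/\sqrt3 .
\end{equation}

Parametrize an edge by arc length $s$, with unit tangent $\tau=x'$ and unit normal $\nu$. The surface it generates has principal curvatures $\kappa$ and $\mu$, where
\begin{equation}\label{frenet}
\nu'=\kappa\tau,\qquad \tau'=-\kappa\nu-Kx,\qquad r\mu=\ip\nu\e .
\end{equation}
The equation $\kappa+\mu=H$ makes the edges smooth up to the vertices. Taking $\e$-components in \eqref{frenet}, and expanding $\e$ in the frame $\tau,\nu,x$, gives
\begin{equation}\label{req}
(r\mu)'=\kappa r',\qquad r''=-r(\kappa\mu+K),\qquad r'^2=1-r^2(\mu^2+K).
\end{equation}

\subsection{Force and potential}

The \emph{force} of an edge is
\[
F=r^2(\kappa-\mu)=r^2(H-2\mu).
\]
It is constant along the edge, since $F'=2rr'(H-\mu-\kappa)=0$ by \eqref{req}. In particular $F=0$ on edges that reach the axis. Like $\kappa$ and $\mu$, the force changes sign with $\nu$, and subscripts $ij$ indicate the choice $\nu=\nu_{ij}$. By \eqref{vertex} and $H_{ij}=p_i-p_j$, at each vertex
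\begin{equation}\label{balance}
F_{12}+F_{23}+F_{31}=0 .
\end{equation}

\begin{lem}[Potential]\label{potential}
There is a function $\phi$, constant on each face and zero on the faces that meet the axis, which drops by $F$ when an edge is crossed in the direction $\nu$.
\end{lem}

\begin{proof}
Follow a generic path from a given face to the axis and add up the forces of the edges crossed, with $\nu$ pointing forward. By \eqref{balance}, the sum is unchanged when the path moves across a vertex. It is also unchanged when the endpoint slides along the axis, since the edges ending there have no force. As $B$ is simply connected and the axis is connected, the sum depends only on the face.
\end{proof}

\begin{defn}
The \emph{total potential} of $\Sigma$ is $\Phi=\int_B\phi\,r\,dA$.
\end{defn}

In $\Hth$ the unbounded face meets the axis. So in both spaces $\phi$ has compact support in the interior of $B$, and $\Phi$ is finite.

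\section{The second variation in $\Sth$ and $\Hth$}\label{sec_var}

\subsection{Stability}

\begin{prop}[Stability]\label{stable}
Let $f_{ij}=-f_{ji}$ be Lipschitz functions on the walls $\Sigma_{ij}$, with $f_{12}+f_{23}+f_{31}=0$ on the union $C$ of the triple circles. Put
\[
Q(f)=\sum_{i<j}\left[\int_{\Sigma_{ij}}\Big(|\nabla f_{ij}|^2-(\kappa^2+\mu^2+2K)f_{ij}^2\Big)-\int_C\frac{\kappa_{ik}+\kappa_{jk}}{\sqrt3}\,f_{ij}^2\right].
\]
If $f$ preserves volumes, meaning that $\sum_{j\ne i}\int_{\Sigma_{ij}}f_{ij}=0$ for $i=1,2$, then $Q(f)\ge0$.
\end{prop}

\begin{proof}
See \cite[Lemma 3.2 and Proposition 3.3]{HMRR}. The two remarks after that proposition supply the Ricci term $2K$ and the extension to Sobolev functions.
\end{proof}

Call a function $\psi_{ij}=-\psi_{ji}$ on the edges of $\Gamma$ \emph{admissible} if it is smooth on each edge, is constant on each edge that reaches the axis, and satisfies $\psi_{12}+\psi_{23}+\psi_{31}=0$ at the vertices. For such $\psi$ define
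\[
P(\psi)=\int_\Gamma\big(r^3\psi'^2-r\kappa F\psi^2\big)\,ds-\sum_{\text{vertices}}\frac r{\sqrt3}\sum_{i<j}(F_{ik}+F_{jk})\,\psi_{ij}^2 .
\]

\begin{lem}\label{reduce}
If $\psi$ is admissible, then
\[
Q(r\psi)=2\pi P(\psi)-2\pi\int_\Gamma r\psi^2\,ds,\qquad Q(r\psi\cos\theta)=\pi P(\psi).
\]
\end{lem}

\begin{proof}
The area element of $\Sigma$ is $r\,ds\,d\theta$. By \eqref{req}, $(rr')'=1-r^2(\mu^2+\kappa\mu+2K)$, and therefore
\[
r\,(r\psi)'^{\,2}-(\kappa^2+\mu^2+2K)\,r^3\psi^2=r^3\psi'^2-r\kappa F\psi^2-r\psi^2+(r^2r'\psi^2)' .
\]
Integrate over the edges. The last term contributes nothing at the axis. At a vertex, by \eqref{vertex}, it contributes $r^3\psi_{ij}^2(\mu_{ik}+\mu_{jk})/\sqrt3$ for the $ij$ edge. Together with the term $-r^3\psi_{ij}^2(\kappa_{ik}+\kappa_{jk})/\sqrt3$ from the integral over $C$, this gives the vertex term of $P$, and the first formula follows.

Inserting the factor $\cos\theta$ halves every term, and the $\theta$-derivative adds $\pi\int_\Gamma r\psi^2\,ds$. This gives the second formula.
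\end{proof}

\subsection{Translations and dilations}

For $a\in\R^2=\R^2\times\{0\}$ and $b\in\R$, let $X$ be the vector field on the interior of $B$ that corresponds to the field $a+by$ on $U$. Explicitly,
\[
X=a+bx-h\e,\qquad h=\frac{\ip ax+bK}{r},
\]
since this vector is orthogonal to $x$ and projects to $a+by$. By \eqref{arch}, $\dv(rX)=2br$. The divergence theorem on each face, with Lemma \ref{potential}, now gives
\begin{equation}\label{flux}
\int_\Gamma rF\ip X\nu\,ds=\int_B\phi\,\dv(rX)\,dA=2b\,\Phi .
\end{equation}

\begin{prop}\label{key}
The function $\psi=\ip X\nu$ is admissible, and $P(\psi)=-2b^2\Phi$.
\end{prop}

\begin{proof}
Along an edge put $\chi=\ip X\tau$. Differentiating $rh=\ip ax+bK$ gives $rh'=\ip a\tau-hr'=\chi$. Hence $X'=b\tau-(\chi/r)\e$, and by \eqref{frenet},
\begin{equation}\label{ode}
\psi'=(\kappa-\mu)\chi=F\chi/r^2,\qquad (r\chi)'=r(b-\kappa\psi).
\end{equation}
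Thus $\psi$ is constant on edges with $F=0$. With \eqref{vertex}, this shows that $\psi$ is admissible. Also by \eqref{ode},
\[
r^3\psi'^2-r\kappa F\psi^2=(rF\chi\psi)'-b\,rF\psi .
\]
By \eqref{flux}, the last term integrates over $\Gamma$ to $-2b^2\Phi$.

It remains to see that the endpoint values of $rF\chi\psi$ cancel the vertex terms of $P$. By \eqref{vertex}, $\ip X{\eta_{ij}}=(\psi_{ik}+\psi_{jk})/\sqrt3$. So the total at a vertex is $r/\sqrt3$ times
\[
\sum\psi_{ij}\Big[F_{ij}(\psi_{ik}+\psi_{jk})-\psi_{ij}(F_{ik}+F_{jk})\Big]
=2\sum\psi_{ij}\big(F_{jk}\psi_{ki}-F_{ki}\psi_{jk}\big).
\]
Here the sums run over the cyclic permutations $(i,j,k)$ of $(1,2,3)$, and we have substituted $F_{ij}=F_{ik}-F_{jk}$ and $\psi_{ij}=\psi_{ik}-\psi_{jk}$ inside the bracket. The last sum is a $3\times3$ determinant with two rows equal to $(\psi_{12},\psi_{23},\psi_{31})$, so it vanishes.
\end{proof}

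\section{Nonnegativity of the total potential}\label{sec_pos}

\subsection{The sphere}

\begin{prop}\label{pos_s}
In $\Sth$, $\Phi\ge0$.
\end{prop}

\begin{proof}
For $m=1,2,3$, consider the admissible function $\psi^m_{ij}=\delta_{im}-\delta_{jm}$. Since $r\psi^m\cos\theta$ preserves volumes, Proposition \ref{stable} and Lemma \ref{reduce} give $P(\psi^m)\ge0$. Add these three inequalities. We have $\sum_m(\psi^m_{ij})^2=2$ on every edge, and $\sum_{i<j}(F_{ik}+F_{jk})=0$ at every vertex, so the vertex terms cancel. Since $\kappa F\ge\mu F$ by the definition of $F$, we obtain
\[
0\le-\int_\Gamma r\kappa F\,ds\le-\int_\Gamma r\mu F\,ds .
\]
For $a=0$ and $b=K=1$ we have $\ip X\nu=-\mu$. By \eqref{flux}, the right side is therefore $2\Phi$.
\end{proof}

\subsection{Hyperbolic space}

\begin{prop}\label{pos_h}
In $\Hth$, $\phi\ge0$, and hence $\Phi\ge0$.
\end{prop}

\begin{proof}
Suppose that $\phi$ has a negative minimum, attained on a face $D$ of the region $R_i$. Then $\overline D$ is compact and misses the axis. With $\nu$ pointing out of $D$, we have $F\le0$ on every edge of $D$. Let $x_0$ be a point of $\overline D$ where $r$ is least. Since $|\nabla r|^2=1+r^2>0$, it lies on $\partial D$.

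If $x_0$ is not a vertex, then $\nu=-\nabla r/|\nabla r|$ there, so $\mu=-\sqrt{1+r^2}/r<-1$. As $F\le0$, we have $\kappa\le\mu$, and \eqref{req} gives $r''=r(1-\kappa\mu)<0$. This is impossible at a minimum.

So $x_0$ is a vertex. Let $t_1,t_2$ be the unit tangents along which the two edges of $D$ leave it. Then $dr(t_1)$ and $dr(t_2)$ are nonnegative and not both zero. The outward normals of these edges are $-(t_1+2t_2)/\sqrt3$ and $-(2t_1+t_2)/\sqrt3$. Hence on both edges $\mu<0$ at $x_0$, and $H=F/r^2+2\mu<0$. That is, $p_i$ is less than both of the other pressures.

If $i\ne3$, then $H_{i3}<0$, and pushing a small piece of $\Sigma_{i3}$ into the exterior enlarges $R_i$ and reduces area. If $i=3$, then $D$ generates a bounded component of the exterior that shares a wall with $R_1$. Adding it to $R_1$ enlarges $R_1$ and reduces area. In either case the other enclosed volume is unchanged, contradicting Proposition \ref{known}(c).
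\end{proof}

\section{Double bubbles in $\Sth$ and $\Hth$}\label{sec_main}

\begin{prop}\label{implies_standard}
If an area-minimizing double bubble in $\Sth$ or $\Hth$ has $\Phi\ge0$, then it is standard.
\end{prop}

\begin{proof}
The function $\psi=\ip X\nu$ depends linearly on $(a,b)\in\R^3$, and preserving volumes imposes two linear conditions. Choose $(a,b)\ne0$ so that $r\psi$ preserves volumes. By Proposition \ref{stable}, Lemma \ref{reduce} and Proposition \ref{key},
\[
0\le\frac{Q(r\psi)}{2\pi}=-2b^2\Phi-\int_\Gamma r\psi^2\,ds .
\]
Hence $\psi=0$. In other words, when $\Gamma$ is drawn in $U$, the field $a+by$ is tangent to every edge.

This field has at most one zero, and it must vanish at each vertex, where the edges have different directions. Away from the zero, $\Gamma$ is thus a smooth curve without endpoints in $U$, and so it is a union of entire flow lines. These are the intersections of $U$ with parallel lines if $b=0$, and with rays from $-a/b$ if $b\ne0$.

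Suppose that $\Gamma$ has no vertex. Then it consists of disjoint chords of $U$, and $\Sigma$ consists of disjoint round spheres. There are at least two, because there are three regions. One of them bounds a ball containing none of the others. Slide this ball until it first touches another sphere. The volumes and the area are unchanged, so we obtain a minimizer with two tangent sheets, contrary to Proposition \ref{known}(a).

So $\Gamma$ has a vertex, which must be $-a/b$. Then every edge is a ray from this vertex, and there are exactly three. Since $\Gamma$ is compact, each ends on the axis. They generate three totally umbilic caps meeting at $120^\circ$ along one circle. Finally, the ray opposite to the edge of $\Sigma_{13}$ lies in the sector of $R_2$, which is bounded. The whole line therefore generates a compact surface, and $\Sigma_{13}$ lies on a round sphere. The same holds for $\Sigma_{23}$.
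\end{proof}

\begin{thm}[Double bubbles in $\Sth$]\label{main_s}
For all $v,w>0$ with $v+w<|\Sth|$, every area-minimizing double bubble in $\Sth$ with volumes $v,w$ is standard.
\end{thm}

\begin{proof}
Combine Propositions \ref{pos_s} and \ref{implies_standard}.
\end{proof}

\begin{thm}[Double bubbles in $\Hth$]\label{main_h}
For all $v,w>0$, every area-minimizing double bubble in $\Hth$ with volumes $v,w$ is standard.
\end{thm}

\begin{proof}
Combine Propositions \ref{pos_h} and \ref{implies_standard}.
\end{proof}

\paragraph{Future work.}
In $\Sth$ the sign of $\Phi$ comes from stability alone, whereas in $\Hth$ we also used the monotonicity of least area. It would be interesting to know whether every connected, stable double bubble of revolution in $\Hth$ has $\Phi\ge0$.

\end{document}
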